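\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{Squarefree isogenies and the product formula for J-homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clausen's product formula says that the real and $p$-adic J-homomorphisms cancel on the K-theory of $\Q$. We give a short proof, at the level of spectra and for the original definitions. The point is that $K(\Z[1/P])$ is a pushout of group completions built from lattices and single isogenies between them. This reduces the formula to three identities between continuous maps.
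\end{abstract}

\tableofcontents

\section*{Preface}
\subsection{Introduction}

\textit{Notation.} We index the places of $\Q$ by $p\leq\infty$, with $\Q_\infty=\R$. The group law of a spectrum is written additively, even when it comes from smash product.\\

The real J-homomorphism $J_\R\colon K(\R)\to Pic(Sp)$ records the sphere obtained by adding a point at infinity to a real vector space. In \cite{clausen}, Clausen gave it a companion $J_{\Q_p}\colon K(\Q_p)_{\geq2}\to Pic(Sp)$ at each prime $p$. His main theorem, which on $\pi_2$ becomes Hilbert's form of quadratic reciprocity, is the following.

\begin{theorem}[Clausen]\label{product}
Restrict all the $J_{\Q_p}$, $p\leq\infty$, to $K(\Q)_{\geq2}$. These restrictions are the components of a canonical map
$$K(\Q)_{\geq2}\longrightarrow\bigvee_{p\leq\infty}Pic(Sp),$$
and the composite of this map with the fold map to $Pic(Sp)$ has a canonical nullhomotopy.
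\end{theorem}

We know of two proofs, both by Clausen. The one in \cite{clausen} reduces to a statement about tori, whose intuitive content is that the degree of an isogeny is its kernel. To feed this into Quillen's localization sequence, it is made coherent over the whole $S_\bullet$-construction of a category of abelian groups. That takes sheaves of spectra on orbifolds, a calculus of coherent adjoints, and a theory of unipotent sheaves. The proof in \cite[Section 11]{lie} constructs the J-homomorphisms afresh and uniformly, after which the formula follows from one short exact sequence. But the construction rests on a six-functor formalism for condensed anima, built using \cite{hm}, and on duality theorems within that formalism.

Here we keep the definitions and the reduction to tori from \cite{clausen}, and remove the coherence problem by a computation in K-theory. Let $P$ be a set of primes, and let $\cE$ be the category of inclusions of lattices $L\subseteq L'$ whose quotient is a sum of groups $\Z/p$ with $p\in P$. We show that
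$$\xymatrix{K(\cE)\ar[r]^-{L'}\ar[d]_-{L} & K(\Z)\ar[d]\\ K(\Z)\ar[r] & K(\Z[1/P])}$$
is a pushout, where each corner is simply the group completion of a groupoid under direct sum. So the topology never has to be made compatible with composition of isogenies, or with short exact sequences. It is enough to treat one isogeny at a time, compatibly with isomorphisms and direct sums, and ordinary Pontryagin--Thom collapse maps do that. No sheaf theory is needed, and neither is Atiyah duality. Apart from basic stable homotopy theory and the language of symmetric monoidal $\infty$-categories, we use only Quillen's classical theorems on K-theory.

\subsection{Outline of contents}

Section \ref{background} fixes conventions and lists the results we quote. Section \ref{jdefs} recalls the J-homomorphisms, and produces a fundamental class for the top cell of a torus. Section \ref{proof} deduces Theorem \ref{product} from two propositions, and Section \ref{remarks} comments on the argument. The two propositions are proved in the appendices: the pushout in Appendix \ref{pushoutapp}, and the degree formula in Appendix \ref{degreeapp}.

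\subsection{Sources}

The definitions in Section \ref{jdefs}, the reduction that opens Section \ref{proof}, the statement of Theorem \ref{tori}, and its reading as degree theory all come from \cite{clausen}, although no result of that paper is assumed. The sphere used to build the fundamental class in Lemma \ref{topcell} is the dualizing spectrum of Klein \cite{klein}, Bauer \cite{bauer} and Rognes \cite{rognes}. Lemma \ref{kiso} is a version of the known calculation of the K-theory of hereditary orders; compare Keating \cite{keating}. The pushout is an analog in K-theory of Ihara's amalgam $SL_2(\Z[1/p])=SL_2(\Z)*_{\Gamma_0(p)}SL_2(\Z)$; see \cite[II.1.4]{trees}.

\section{Background and notation}\label{background}

\subsection{Spectra}

Let $\cC$ be one of $Sp$, $Sp[1/P]$ and $Sp_{\widehat p}$: spectra, spectra with a set $P$ of primes inverted, or $p$-complete spectra. We write $\wedge$ for its product, $\one$ for its unit, $(-)^\vee$ for duals, and $Pic(\cC)$ for the connective spectrum of its invertible objects. A pointed space is given the same name as its suspension spectrum in $\cC$. For an unpointed space $X$ we put $C_*(X)=X_+$ and $C^*(X)=C_*(X)^\vee$. One-point compactification is denoted $(-)^+$.

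A \emph{way of summing} a family of maps of spectra $f_i\colon X\to Y$ is a map $X\to\bigvee_iY$ together with a homotopy from its $i$th projection to $f_i$ for each $i$. The corresponding \emph{sum} is its composite with the fold map. This is the meaning of ``components'' in Theorem \ref{product}, as in \cite[Appendix A]{clausen}. ``Canonical'' means that the construction makes choices only from contractible spaces.

\subsection{Multiplicative constructions}\label{mult}

For a small symmetric monoidal category $\cX$, let $Fun^\otimes(\cX,\cC)$ be the $\infty$-category of symmetric monoidal functors. We call its objects, maps and homotopies \emph{multiplicative over $\cX$}. We use three standard facts.

\begin{enumerate}
\item[(M1)] $Fun^\otimes(\cX,\cC)$ is symmetric monoidal under pointwise smash product. Equivalences are detected pointwise, and geometric realizations are computed pointwise. If $\cX$ is a groupoid, an object with dualizable values is dualizable, because duality data are essentially unique and can be smashed together.
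\item[(M2)] The suspension spectrum is a symmetric monoidal functor to $\cC$ from the ordinary category of pointed finite CW complexes and pointed continuous maps. So monoidal natural transformations with values in that ordinary category give multiplicative maps, and equalities between them give multiplicative homotopies.
\item[(M3)] Suppose $\cX$ is a groupoid and $\widetilde\cX\to\cX$ is a symmetric monoidal functor which is an equivalence on classifying spaces. Then $\cX$ is the localization of $\widetilde\cX$ at all its morphisms, so $Fun^\otimes(\cX,\cC)\to Fun^\otimes(\widetilde\cX,\cC)$ is fully faithful \cite[Prop.\ 4.1.7.4]{ha}.
\end{enumerate}

\subsection{Algebraic K-theory}\label{k}

For an additive category $\cB$, let $K(\cB)$ be the group completion of its groupoid of objects $\cB^\sim$ under direct sum. For a ring $k$ we set $K(k)=K(Vect_k)$, where $Vect_k$ consists of the finitely generated projective modules. By the universal property of group completion, $Map(K(\cB),Pic(\cC))$ is the space of objects of $Fun^\otimes(\cB^\sim,\cC)$ with invertible values. Looping once, a map $\Sigma K(\cB)\to Pic(\cC)$ is the same as a multiplicative automorphism of $\one$.

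For an exact category $\cM$, let $K^Q(\cM)$ be Quillen's K-theory spectrum. We quote the following.

\begin{enumerate}
\item[(K1)] If all short exact sequences in $\cM$ split, the natural map $K(\cM)\to K^Q(\cM)$ is an equivalence \cite{gray}.
\item[(K2)] (Additivity, \cite[Thm.\ 2]{Q}.) Let $E\cM$ be the exact category of short exact sequences $X'\to X\to X''$ in $\cM$. The subcategories where $X''=0$ and where $X'=0$ give an equivalence $K^Q(\cM)\vee K^Q(\cM)\simeq K^Q(E\cM)$. On each summand there is a tautological homotopy $X-X'\simeq X''$. Together they give such a homotopy of maps $K^Q(E\cM)\to K^Q(\cM)$, natural in $\cM$.
\item[(K3)] (Resolution, \cite[Thm.\ 3]{Q}, in dual form.) Let $\mathcal P\subseteq\cM$ be a full subcategory closed under extensions and admissible quotients, such that every object of $\cM$ has an admissible monomorphism to an object of $\mathcal P$. Then $K^Q(\mathcal P)\simeq K^Q(\cM)$.
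\item[(K4)] (Localization, with d\'evissage and resolution, \cite[Sections 4 and 5]{Q}.) For a principal ideal domain $k$, let $\cM_k$ be the category of finitely generated modules. Then $K(k)\simeq K^Q(\cM_k)$. If $k'$ is obtained from $k$ by inverting some primes, and $\cA\subseteq\cM_k$ consists of the semisimple modules $A$ with $A\otimes_kk'=0$, then this vanishing makes
$$K(\cA)\to K^Q(\cM_k)\to K^Q(\cM_{k'})$$
a fiber sequence of spectra. Here $K(\cA)$ is the wedge of the K-theories of the residue fields at the inverted primes.
\item[(K5)] For $n>0$ the group $K_n(\F_p)$ is finite of order prime to $p$ \cite{quillenfinite}.
\end{enumerate}

From (K4) we get boundary maps
$$\partial_p\colon K(\Q_p)\to\Sigma K(\F_p),\qquad \partial\colon K(\Z[1/P])\to\bigvee_{p\in P}\Sigma K(\F_p),$$
whose sign is fixed by asking that they give the valuations $v_p$ on $\pi_1$. The exact functor $-\otimes\Z_p$ maps the sequence for $\Z$ to the one for $\Z_p$, and so identifies the $p$th projection of $\partial$ with the restriction of $\partial_p$. By (K4) and (K5), the maps
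\begin{equation}\label{plocal}
K(\Z_p)_{\geq2}\to K(\Q_p)_{\geq2}\quad\text{and}\quad K(\Z_{(p)})_{\geq2}\to K(\Q)_{\geq2}
\end{equation}
are $p$-local equivalences.

\section{The J-homomorphisms}\label{jdefs}

In this section we recall the maps of \cite{clausen}, and prove the one lemma we need about them.

\subsection{The real J-homomorphism}

The sphere $V^+$ is multiplicative in $V\in Vect_\R^\sim$. The corresponding map of spectra is $J_\R\colon K(\R)\to Pic(Sp)$.

\subsection{The tame $p$-adic J-homomorphism}\label{tame}

For a finite set $F$ there are two pointed maps
$$\epsilon\colon F_+\to S^0,\qquad\delta\colon F_+\wedge F_+\to S^0.$$
The preimage of the non-basepoint is $F$ for the first and the diagonal for the second. In $\cC$, the adjoint $C_*(F)\to C^*(F)$ of $\delta$ is the usual equivalence $\bigvee_F\one\simeq\prod_F\one$, and the dual $\one\to C^*(F)$ of $\epsilon$ is the diagonal map. Let $tr$ be the composite $\one\to C^*(F)\simeq C_*(F)$. By its definition, it comes with a homotopy
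\begin{equation}\label{transfer}
\delta\circ(tr\wedge id)\simeq\epsilon.
\end{equation}
Put $\#F=\epsilon\circ tr\colon\one\to\one$. By (M1) and (M2), all of this is multiplicative over the groupoid of finite sets under cartesian product.

If $A$ is a finite $\F_p$-vector space, then $\#A$ has degree a power of $p$, so it is an automorphism of the unit of $Sp[1/p]$. This defines $J_{\F_p}\colon\Sigma K(\F_p)\to Pic(Sp[1/p])$. The tame J-homomorphism is $J_{\F_p}\circ\partial_p$.

\subsection{The wild $p$-adic J-homomorphism}\label{wild}

Let $\Lambda$ be an augmented $E_\infty$-algebra in $\cC$ whose underlying object is dualizable. The augmentation induces a map
$$\rho_\Lambda\colon\Lambda^\vee\longrightarrow Sph(\Lambda):=\Lambda^\vee\wedge_\Lambda\one.$$
If $\Lambda$ varies multiplicatively over a groupoid, so do $Sph(\Lambda)$ and $\rho_\Lambda$, since by (M1) the dual and the bar construction can be formed inside $Fun^\otimes$.

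Now let $(R,\cC)$ be $(\Z[1/P],Sp[1/P])$ or $(\Z_p,Sp_{\widehat p})$, and let $M$ be a free $R$-module of rank $n$, regarded as a discrete group. A basis gives a map $B\Z^n\to BM$, which is an isomorphism on homology with coefficients in $\Z[1/P]$, respectively $\F_p$. So $C_*(BM)\simeq(\one\vee\Sigma\one)^{\wedge n}$ is a finite wedge of shifts of $\one$. The \emph{stable top cell} of $BM$ is
$$TC(M)=Sph(C^*(BM)),$$
for the augmentation given by the basepoint. It is multiplicative over $Vect_R^\sim$.

\begin{lemma}\label{topcell}
Let $R=\Z[1/P]$. If $M$ has rank $n$, then $TC(M)\simeq\Sigma^n\one$. There is a canonical map
$$\mu_M\colon TC(M)\to C_*(BM),$$
multiplicative over $Vect_R^\sim$, which is an isomorphism on $H_n(-;R)$.
\end{lemma}

\begin{proof}
We use two augmented algebras: $\Lambda=C^*(BM)$, and the group algebra $\Lambda=C_*(BM)$ of the $E_\infty$-group $BM$. In both cases $H_*(\Lambda;R)$ is an exterior algebra on $n$ generators of degree $e$, where $e=-1$ in the first case and $e=1$ in the second.

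Multiplication into the top exterior power is a perfect pairing. Hence $H_*(\Lambda^\vee;R)$ is free of rank one over $H_*(\Lambda;R)$, on any generator $\omega$ of $H_{-en}(\Lambda^\vee;R)\cong R$. As $\Lambda^\vee$ is a wedge of shifts of $\one$, the class $\omega$ comes from a homotopy class. This gives a map of $\Lambda$-modules $\Sigma^{-en}\Lambda\to\Lambda^\vee$, which is a homology isomorphism of bounded below spectra, hence an equivalence. It turns $\rho_\Lambda$ into a shift of the augmentation. Thus $Sph(\Lambda)\simeq\Sigma^{-en}\one$, and $\rho_\Lambda$ is an isomorphism on $H_{-en}$.

Let $\rho$ be the map $\rho_\Lambda$ for the first algebra, and $\nu$ the dual of $\rho_\Lambda$ for the second:
$$Sph(C_*(BM))^\vee\overset{\nu}{\longrightarrow}C_*(BM)\overset{\rho}{\longrightarrow}TC(M).$$
These maps are multiplicative and do not depend on $\omega$. Both are isomorphisms on $H_n$, and both ends are equivalent to $\Sigma^n\one$. So $\rho\nu$ is an equivalence, and we set $\mu_M=\nu\circ(\rho\nu)^{-1}$.
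\end{proof}

For $M\in Vect_{\Z_{(p)}}$, the map $BM\to B(M\otimes\Z_p)$ is an isomorphism on mod $p$ homology. Completion $Sp_{(p)}\to Sp_{\widehat p}$ is symmetric monoidal and preserves colimits, so it commutes with $Sph$. We obtain a multiplicative equivalence
\begin{equation}\label{complete}
TC(M)_{\widehat p}\simeq TC(M\otimes\Z_p).
\end{equation}
In particular $TC$ has invertible values for $R=\Z_p$ too, and in both cases it defines a map $TC\colon K(R)\to Pic(\cC)$. By definition $J_{\Z_p}=-TC\colon K(\Z_p)\to Pic(Sp_{\widehat p})$. The wild J-homomorphism is the essentially unique extension of $(J_{\Z_p})_{\geq2}$ along the first map of (\ref{plocal}).

It remains to put the pieces together. The spectrum $Y=Pic(Sp)_{\geq2}$ has finite homotopy groups, by Serre's theorem. So it is the product over all primes $\ell$ of its $\ell$-primary parts
$$Y_\ell=Pic(Sp_{(\ell)})_{\geq2}\simeq Pic(Sp_{\widehat\ell})_{\geq2}.$$
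The map $J_{\Q_p}\colon K(\Q_p)_{\geq2}\to Y\to Pic(Sp)$ is the one whose component in $Y_\ell$ is given by the wild J-homomorphism for $\ell=p$, and by the tame one for $\ell\neq p$.

\section{Proof of the product formula}\label{proof}

We first reduce to a statement about tori. Since $K(\Q)_{\geq2}$ is $1$-connected, we may replace $Pic(Sp)$ by $Y$ in Theorem \ref{product}. The map $\bigvee_pY\to\prod_\ell\bigvee_pY_\ell$ is an equivalence, because only finitely many $\ell$ contribute in each degree. So it suffices to construct the way of summing and the nullhomotopy with target $Y_\ell$, for each $\ell$. Both $Y_\ell$ and $\bigvee_pY_\ell$ are $\ell$-local, so by (\ref{plocal}) we may then replace the source by $K(\Z_{(\ell)})_{\geq2}$.

Take $P$ to be the set of primes other than $\ell$, so that $\Z[1/P]=\Z_{(\ell)}$. The maps to be summed are now the $1$-connected covers of maps $K(\Z_{(\ell)})\to Pic(Sp_{(\ell)})$. At $p=\infty$ we have $J_\R$. At $p=\ell$ we have $-TC$, by (\ref{complete}). At $p\in P$ we have $J_{\F_p}$ composed with the $p$th projection of $\partial$. Therefore the triple
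$$\Big(J_\R,\ -TC,\ \big(\textstyle\bigvee_{p\in P}J_{\F_p}\big)\circ\partial\Big)$$
is a way of summing them. A nullhomotopy of its sum is provided by the next theorem, which thus implies Theorem \ref{product}.

\begin{theorem}\label{tori}
Let $P$ be any set of primes and $R=\Z[1/P]$. Let $J_P\colon\bigvee_{p\in P}\Sigma K(\F_p)\to Pic(Sp[1/P])$ be given by $J_{\F_p}$ on the $p$th summand. There is a canonical homotopy
$$TC-J_\R\simeq J_P\circ\partial$$
of maps $K(R)\to Pic(Sp[1/P])$.
\end{theorem}

From now on we fix $P$ and $R$, and work in $\cC=Sp[1/P]$. A \emph{lattice} is an object $L$ of $Vect_\Z$, and we write $L_R=L\otimes R$ and $L_\R=L\otimes\R$. Let $\cA$ be the category of finite direct sums of groups $\Z/p$ with $p\in P$. Then $K(\cA)=\bigvee_{p\in P}K(\F_p)$, and $J_P$ corresponds to the multiplicative automorphism $A\mapsto\#A$ of $\one$.

\begin{definition}
A \emph{squarefree isogeny} is an injection of lattices $L\to L'$ whose cokernel $A$ lies in $\cA$. These form an additive category $\cE$, with commutative squares as morphisms. We write $s$, $t$ and $q$ for the functors which take an isogeny to $L$, $L'$ and $A$.
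\end{definition}

An isogeny identifies $L_R$ with $L'_R$ and $L_\R$ with $L'_\R$, and we use these identifications freely. Here are the two inputs to the proof.

\begin{proposition}\label{pushout}
The identification $L_R=L'_R$ exhibits $K(R)$ as the pushout, or double mapping cylinder, of
$$K(\Z)\overset{s}{\longleftarrow}K(\cE)\overset{t}{\longrightarrow}K(\Z).$$
Orient the cylinder from $s$ to $t$, and let $\kappa\colon K(R)\to\Sigma K(\cE)$ be the map which collapses its two ends. Then $\partial\simeq\Sigma q\circ\kappa$ canonically.
\end{proposition}

\begin{proposition}\label{degree}
There are the following canonical data.
\begin{enumerate}
\item A map $c_L\colon C_*(BL_R)\to L_\R^+$, multiplicative over $Vect_\Z^\sim$, which is an isomorphism on $H_n(-;R)$ when $L$ has rank $n$.
\item A homotopy $c_{L'}\simeq\#A\wedge c_L$, multiplicative over $\cE^\sim$.
\end{enumerate}
\end{proposition}

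\begin{proof}[Proof of Theorem \ref{tori}]
Let $\Phi=TC-J_\R$, so that $\Phi(M)=TC(M)\wedge((M\otimes\R)^+)^{-1}$. For a lattice $L$ of rank $n$, the composite
$$TC(L_R)\overset{\mu}{\longrightarrow}C_*(BL_R)\overset{c_L}{\longrightarrow}L_\R^+$$
is a map of $P$-inverted $n$-spheres which is an isomorphism on $H_n$. So it is an equivalence, and gives a multiplicative trivialization $\alpha_L\colon\Phi(L_R)\simeq\one$. In other words, $\alpha$ is a nullhomotopy of the restriction of $\Phi$ to $K(\Z)$.

Use $\alpha$ at both ends of the cylinder of Proposition \ref{pushout}. This factors $\Phi$ as $\lambda\circ\kappa$, where $\lambda\colon\Sigma K(\cE)\to Pic(\cC)$ corresponds to the multiplicative automorphism
$$\one\xrightarrow{\ \alpha_L^{-1}\ }\Phi(L_R)=\Phi(L'_R)\xrightarrow{\ \alpha_{L'}\ }\one.$$
The map $\mu$ depends only on the $R$-module $L_R=L'_R$. Precomposing the homotopy of Proposition \ref{degree} with it, we get $\alpha_{L'}\simeq\#A\wedge\alpha_L$, multiplicatively over $\cE^\sim$. So the displayed automorphism is $\#A$, that is, $\lambda\simeq J_P\circ\Sigma q$. Hence $\Phi\simeq J_P\circ\Sigma q\circ\kappa\simeq J_P\circ\partial$.
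\end{proof}

\section{Closing remarks}\label{remarks}

\subsection{Why squarefree}

The proof of Proposition \ref{degree} applies to any isogeny whose degree is invertible in $R$. The condition on the cokernel is there for the sake of Proposition \ref{pushout}. It makes all short exact sequences of isogenies split, so that the K-theory to which Quillen's theorems apply is also a group completion.

\subsection{Scope}

The argument covers all primes $\ell$, including $2$, and all degrees, and it yields the nullhomotopy as well as the way of summing. We have not compared this nullhomotopy with those of \cite{clausen} and \cite{lie}. The machinery of those papers also does things that are not part of Theorem \ref{product}. For example, \cite{lie} defines the wild map on all of $K(\Q_p)$.

\appendix

\section{The K-theory of squarefree isogenies}\label{pushoutapp}

This appendix proves Proposition \ref{pushout}. We begin by computing $K(\cE)$.

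\begin{lemma}\label{kiso}
The map $(t,q)\colon K(\cE)\to K(\Z)\times K(\cA)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $\cH$ be the category of all homomorphisms $N\to A$, with $N$ a lattice and $A\in\cA$. It is closed under extensions in the abelian category obtained by allowing $N$ to be any finitely generated abelian group. So it is an exact category, with exactness tested on $N$ and on $A$. Additivity, applied to the natural exact sequence
$$0\to(0\to A)\to(N\to A)\to(N\to0)\to0,$$
shows together with (K1) that $(N,A)\colon K^Q(\cH)\to K(\Z)\times K(\cA)$ is an equivalence.

Sending an isogeny to $L'\to A$ identifies $\cE$ with the full subcategory of $\cH$ formed by the surjections. This subcategory is closed under extensions and admissible quotients. Given $N\to A$ in $\cH$, pick a surjection $N_1\to A$ from a lattice. Then $(N\to A)\to(N\oplus N_1\to A)$ is an admissible monomorphism into an object of $\cE$. By (K3), $K^Q(\cE)\simeq K^Q(\cH)$.

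By (K1), it remains to see that exact sequences in $\cE$ split. By the theory of elementary divisors, each object of $\cE$ is a direct sum of isogenies $m\colon\Z\to\Z$. The group of maps from such an isogeny to $L\subseteq L'$ is $\{x\in L':mx\in L\}$, which is naturally an extension of the $m$-torsion subgroup $A[m]$ by $L$. Now $L$ is an exact functor on $\cE$ by the snake lemma, and $A[m]$ is exact because $\cA$ is semisimple. So every object of $\cE$ is projective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pushout}]
Identify $K^Q(\cM_\Z)$ with $K(\Z)$ and $K^Q(\cM_R)$ with $K(R)$, and consider the diagram
$$\xymatrix{K(\cE)\ar[r]^-{q}\ar[d]_-{(-s,\,t)} & K(\cA)\ar[r]\ar[d] & 0\ar[d]\\
K(\Z)\times K(\Z)\ar[r]^-{+} & K^Q(\cM_\Z)\ar[r] & K^Q(\cM_R).}$$
The right square is the cartesian square of (K4). The left square commutes by the homotopy $t-s\simeq q$ which (K2) attaches to the exact sequence $0\to L\to L'\to A\to0$. It is also cartesian. Indeed, projection to the second copy of $K(\Z)$ identifies the pullback with $K(\Z)\times K(\cA)$, and the map from $K(\cE)$ to the pullback is then the equivalence of Lemma \ref{kiso}.

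So the outer rectangle is cartesian. To find the homotopy that makes it commute, tensor the exact sequence with $R$. The third term becomes zero. By naturality in (K2), the homotopy is therefore the tautological one given by the isomorphism $L_R\cong L'_R$. Thus the rectangle is a cofiber sequence
$$K(\cE)\xrightarrow{(-s,\,t)}K(\Z)\times K(\Z)\longrightarrow K(R)$$
which expresses exactly the asserted pushout. Its boundary map is $\kappa$, up to a sign that depends only on conventions. The diagram maps this cofiber sequence to the localization sequence, so $\Sigma q\circ\kappa\simeq\pm\partial$.

To fix the sign, let $p\in P$. The isogenies $p\colon\Z\to\Z$ and $1\colon\Z\to\Z$ give two paths across the cylinder with the same endpoints. The first, followed by the reverse of the second, is the class in $K_1(R)$ of the unit $p$. The map $\Sigma q\circ\kappa$ takes this loop to $[\Z/p]-[0]\in K_0(\cA)$. Since $v_p(p)=1$, the sign is $+$.
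\end{proof}

\section{The degree of an isogeny}\label{degreeapp}

This appendix proves Proposition \ref{degree}.

\subsection{The collapse map}

For a lattice $L$ of rank $n$, put $V=L_\R$ and $T=V/L$. The torus $T$ is a model for $BL$, functorially in $L$ and compatibly with products. So $L\to L_R$ gives a multiplicative equivalence $C_*(T)\simeq C_*(BL_R)$, natural for all maps of lattices.

Call $U\subseteq V$ \emph{small for $L$} if it is a convex open neighborhood of $0$ which maps injectively to $T$. Then $U^+$ is an $n$-sphere, and collapsing the complement of $U$ gives two maps of degree one,
\begin{equation}\label{collapse}
T_+\overset{c}{\longrightarrow}U^+\longleftarrow V^+.
\end{equation}
The second is a homotopy equivalence.

The choice of $U$ is eliminated as follows. Let $\widetilde{Vect}_\Z$ be the category of pairs $(L,U)$ with $U$ small for $L$, in which a morphism $(L_1,U_1)\to(L_2,U_2)$ is an isomorphism $g\colon L_1\to L_2$ with $g(U_1)\supseteq U_2$. It is symmetric monoidal under $(L_1\oplus L_2,U_1\times U_2)$. For fixed $L$, small sets exist and are closed under pairwise intersection, so they form a contractible poset. By Quillen's Theorem A \cite{Q}, the functor $\widetilde{Vect}_\Z\to Vect_\Z^\sim$ satisfies the hypothesis of (M3).

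Morphisms act on $U^+$ by collapse maps, and (\ref{collapse}) is then a diagram of symmetric monoidal functors from $\widetilde{Vect}_\Z$ to pointed spaces. Passing to $\cC$ and inverting the second arrow gives a map $C_*(T)\to V^+$ which is multiplicative over $\widetilde{Vect}_\Z$. Its source and target do not involve $U$, so by (M3) it descends essentially uniquely to $Vect_\Z^\sim$. This is $c_L$, and the first part of the proposition is proved.

\subsection{Three identities}

Let $L\subseteq L'$ be an object of $\cE$. It gives a covering of tori $f\colon T=V/L\to T'=V/L'$, with kernel $A=L'/L$. In $\cC$ the map $f$ is an equivalence, namely the identification $C_*(BL_R)=C_*(BL'_R)$.

Form $\widetilde\cE$ from $\cE^\sim$ just as above, by adding the choice of a set $U$ which is small for $L'$. Such a $U$ is also small for $L$, so $s$ and $t$ lift to functors $\widetilde\cE\to\widetilde{Vect}_\Z$. Let $c\colon T_+\to U^+$ and $c'\colon T'_+\to U^+$ be the two collapse maps. The equivalence $V^+\to U^+$ is the same for both lattices. So, by (M3) again, it suffices to give a homotopy
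$$c'\circ f\simeq\#A\wedge c$$
which is multiplicative over $\widetilde\cE$.

The map $A\times U\to T$, $(a,u)\mapsto a+u$, is an open embedding with image $f^{-1}(U)$. Let
$$\gamma\colon T_+\to A_+\wedge U^+$$
be the associated collapse map, and define
$$d\colon A_+\wedge T_+\to T_+,\qquad d(a,x)=x-a.$$
With $\epsilon$ and $\delta$ as in \ref{tame} for the set $A$, we have three equalities of continuous pointed maps:
\begin{align}
c'\circ f&=(\epsilon\wedge id)\circ\gamma,\label{id1}\\
c\circ d&=(\delta\wedge id)\circ(id\wedge\gamma),\label{id2}\\
f\circ d&=f\circ(\epsilon\wedge id).\label{id3}
\end{align}
Indeed, both sides of (\ref{id1}) send $a+u$ to $u$, for $a\in A$ and $u\in U$, and send everything else to the basepoint. Both sides of (\ref{id2}) send $(a,a+u)$ to $u$, and send everything else to the basepoint. And (\ref{id3}) holds because $f$ kills $A$.

All these maps are natural in $\widetilde\cE$ and compatible with products. By (M2), the identities therefore hold in $Fun^\otimes(\widetilde\cE,\cC)$, where we now work. There $f$ is invertible, so (\ref{id3}) gives a homotopy $d\simeq\epsilon\wedge id$. Then
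\begin{align*}
c'\circ f&\simeq(\epsilon\wedge id)\circ\gamma&&\text{by (\ref{id1})}\\
&\simeq(\delta\wedge id)\circ(tr\wedge\gamma)&&\text{by (\ref{transfer})}\\
&\simeq c\circ d\circ(tr\wedge id)&&\text{by (\ref{id2})}\\
&\simeq c\circ(\epsilon\wedge id)\circ(tr\wedge id)&&\text{since }d\simeq\epsilon\wedge id\\
&\simeq\#A\wedge c&&\text{by the definition of }\#A.
\end{align*}
This proves Proposition \ref{degree}, and completes the proof of Theorem \ref{product}.\qed

\end{document}
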